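\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\bI}{{\mathbf I}}

\begin{document}
\title{Many-body theory of spatial Landau-Zener-St\"uckelberg interference up to and beyond the recoil time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinor gas in an inhomogeneous transverse field and an oscillating longitudinal field develops spatial Landau-Zener-St\"uckelberg fringes. Their theory has rested on pinned atoms and mean-field simulations. We derive them from many-body quantum dynamics, with error bounds. For a Bose gas with spin-independent or ferromagnetic forces, prepared in its ground state, the depolarization relative to the pinned pattern is at most of order $\hbar b'^2t^3/m$, where $b'$ is the gradient of the Larmor frequency. This holds for any atom number, trap, scalar interaction, and sweep rate. The time scale cannot be improved, and the underlying inequality has the optimal constant for spin $\frac12$. For a ferromagnetic Mott insulator we go beyond this time. We prove that long-wavelength fringes obey the driven Landau-Lifshitz equation, at fixed spin and with nearest-neighbor exchange. As a result, the fringes of a rapid drive survive for a number of recoil times that grows logarithmically with their spacing and number.
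\end{abstract}

\maketitle

\section{Introduction}

A spin that is swept repeatedly through an avoided crossing acts as an interferometer, whose output oscillates with the size of the gap. This Landau-Zener-St\"uckelberg interference is a standard tool for controlling qubits~\cite{review}, and it has also been observed in driven condensates~\cite{olson}.

Zhang, Sun, Yi, and Nori~\cite{zhang} showed that a position-dependent gap turns the oscillation into density fringes of the spin components. They named the effect spatial Landau-Zener-St\"uckelberg interference (SLZSI), and they obtained the fringe spacing for pinned, noninteracting atoms in the fast-passage limit. In mean-field simulations of a spin-1 condensate they found that the pinned pattern is accurate at short times, and they traced the later deviations to atomic motion. Related fringes have since been seen in an expanding condensate with negligible interactions~\cite{witkowski}. These works leave open how long the pattern lasts and whether it survives correlations beyond mean-field theory.

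In this work we obtain two rigorous answers. The first, Eq.~(\ref{main1}), applies to an itinerant Bose gas with arbitrarily strong scalar interactions. It shows that the gas follows the pinned pattern at times short compared with the {\em recoil time} $(m/\hbar b'^2)^{1/3}$, at which the phase due to the momentum supplied by the gradient $b'$ reaches unity. Zero-point motion does not enter the bound, and exact examples show that the time scale is optimal. The second, Eq.~(\ref{main2}), applies to a Mott insulator and remains useful after many recoil times. It identifies the Landau-Lifshitz equation as the law that then replaces the pinned-atom model.

The closest rigorous results are the following. Michelangeli and Olgiati~\cite{mo} derived the driven two-component Gross-Pitaevskii equation for a dilute, fully condensed gas as $N\to\infty$. We assume neither diluteness nor condensation. Hamazaki~\cite{hamazaki} bounded the speed of an observable by its gradient times a current, and the current through the kinetic energy of the evolving state. We take the same first step, but use the energy above the many-body ground state, which the drive itself controls. The Landau-Lifshitz equation has been derived from classical lattice spins~\cite{ssb}, and from quantum spins in the mean-field and large-spin limits~\cite{mps,fkl}. For spin $\frac12$ with nearest-neighbor exchange there is numerical support for a classical description~\cite{lzp,rn}. We know of no earlier proof at fixed spin and fixed interaction range, which is the case relevant to atoms.

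Section~\ref{spin} recalls the pinned pattern and defines our measure of the error. In Sec.~\ref{sgas} we prove the bound for the itinerant gas and examine its sharpness. Section~\ref{smott} treats the Mott insulator, and Sec.~\ref{sconc} summarizes the results and their limits. We set $\hbar=1$ and keep only the linear Zeeman coupling.

\section{Fringes of pinned atoms}\label{spin}

An atom of spin $F$ pinned at $\br$ has the Hamiltonian $-\bb(\br,t)\cdot\bF$. Our results hold for general fields, and the basic example is that of Ref.~\cite{zhang},
\begin{equation}
\bb=\big(\Delta(x),\,0,\,A\cos\Omega t\big),\qquad \Delta(x)=b'x. \label{drive}
\end{equation}
A spin that starts along $\hat{\mathbf z}$ remains in a coherent state $|\be\rangle$, whose direction obeys
\begin{equation}
\partial_t\be=\be\times\bb,\qquad \be(\br,0)=\hat{\mathbf z}. \label{bloch}
\end{equation}
The probabilities $P_\alpha=|\langle\alpha|\be\rangle|^2$ of the Zeeman levels $\alpha=-F,\dots,F$ form the pinned pattern. No assumption on the speed of passage is involved.

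For a rapid drive the pattern is explicit. In the frame rotating about $\hat{\mathbf z}$ through $\phi=(A/\Omega)\sin\Omega t$, the field is $\Delta(\cos\phi,\sin\phi,0)$. Let $\Omega\to\infty$ at fixed $A/\Omega$ and $t$, in a bounded sample. By the Riemann-Lebesgue lemma, each term of the Dyson series tends to that of the average field $J_0\Delta\hat{\mathbf x}$, where $J_0=J_0(A/\Omega)$ is the familiar Bessel factor~\cite{haroche}. The same is true when a spin-rotation-invariant Hamiltonian is added. The pinned pattern becomes the helix
\begin{equation}
\be=(0,\sin\theta,\cos\theta),\qquad \theta=J_0\Delta(x)t=\beta xt,\qquad\beta=J_0b'. \label{helix}
\end{equation}
After $q$ periods its spacing is $\Omega/(q|\beta|)$. For $A\gg\Omega$ this reduces to the spacing found in Ref.~\cite{zhang}.

For a vector field $\bc$ we write $\|\nabla\bc\|=\sup_{\br}[\sum_{\mu,a}(\partial_\mu c_a)^2]^{1/2}$. Two wave numbers characterize the pinned problem,
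\begin{equation}
k(t)=\|\nabla\be(t)\|,\qquad K(t)=\int_0^t\|\nabla\bb(s)\|\,ds .
\end{equation}
Any solution of $\partial_t\bc=\bc\times\bb$ satisfies $\partial_t\partial_\mu\bc=\partial_\mu\bc\times\bb+\bc\times\partial_\mu\bb$, and the first term preserves lengths. Hence, if $|\bc|\le1$,
\begin{equation}
\|\nabla\bc(s)\|\le\|\nabla\bc(t)\|+|K(t)-K(s)| . \label{slope}
\end{equation}
In particular, $k\le K$.

For $N$ moving atoms we measure the departure from the pattern by the depolarization
\begin{equation}
\eta(t)=\frac1N\sum_j\big\langle F-\be(\br_j,t)\cdot\bF_j\big\rangle . \label{eta}
\end{equation}
Since $1-|\be\rangle\langle\be|\le F-\be\cdot\bF$, it bounds the fraction of atoms that are not in the pinned state belonging to their present position. It also controls the component densities $n_\alpha(\br,t)$. With $n=\sum_\alpha n_\alpha$,
\begin{equation}
\frac1N\sum_\alpha\int d\br\,|n_\alpha-nP_\alpha|\le2\sqrt\eta . \label{profile}
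\end{equation}
To see this, let $\rho(\br)$ be the normalized local spin density matrix, and form the unit vectors $x_\alpha=\sqrt{\rho_{\alpha\alpha}}$ and $y_\alpha=\sqrt{P_\alpha}$. Then $(x\cdot y)^2\ge\langle\be|\rho|\be\rangle$ and
$$\sum_\alpha|x_\alpha^2-y_\alpha^2|\le|x-y|\,|x+y|=2\sqrt{1-(x\cdot y)^2}.$$
Averaging with the weight $n/N$ and using the concavity of the square root gives Eq.~(\ref{profile}).

For $F=1$, the quadratic form $x_0^2-2x_1x_{-1}$ has norm one and vanishes at $y$, so it too is bounded by $|x-y|\,|x+y|$. Thus $N^{-1}\int d\br\,|n_0-2\sqrt{n_1n_{-1}}|\le2\sqrt\eta$. This controls the local form of the relation that was tested numerically in Ref.~\cite{zhang}.

\section{SLZSI of an interacting gas up to the recoil time}\label{sgas}

We now consider $N$ identical atoms with the Hamiltonian $H(t)={\cal H}-O[\bb]$, where $O[\bc]=\sum_j\bc(\br_j)\cdot\bF_j$ and
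\begin{equation}
{\cal H}=T+V(\br_1,\dots,\br_N)+W,\qquad W=-\sum_{i<j}w(r_{ij})X_{ij},\qquad X_{ij}=F^2-\bF_i\cdot\bF_j\ge0 .
\end{equation}
Here $T=-\sum_j\nabla_j^2/2m$. The symmetric, spin-independent potential $V$ is bounded below and contains the trap and the scalar interactions, with hard cores allowed. The gas is held in a bounded convex container or in a trap that grows at least harmonically. The field is smooth in time and has a bounded gradient. The exchange potential $w$ is bounded, and $w\le0$ is the ferromagnetic sign. It enters our estimates through the number
\begin{equation}
\lambda=\frac{2m}{N}\,\sup\sum_{i<j}|w(r_{ij})|\,r_{ij}^2 ,
\end{equation}
where the supremum runs over allowed configurations. This number vanishes for spin-independent forces, and formally for the contact potential $w=c_2\delta$ used for spin-1 condensates. For a hard core of diameter $a$ and an exchange range $r_0$, a packing argument gives $\lambda\le mr_0^2(1+2r_0/a)^3\max|w|$ at every $N$ and every density.

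Let $E_{\min}$ be the lowest energy of ${\cal H}$ among all states of the given statistics. We define a velocity $v\ge0$ by
\begin{equation}
\langle{\cal H}\rangle-E_{\min}=\tfrac12Nmv^2 .
\end{equation}
The key fact is that only this excess energy can drive a spin current:
\begin{equation}
\big|\langle i[{\cal H},O[\bc]]\rangle\big|\le N\chi Fv\,\|\nabla\bc\| . \label{current}
\end{equation}
Here $\chi=\sqrt{1+\lambda}$ for bosons with $w\le0$, and $\chi=\sqrt{3(1+\lambda)}$ in all other cases. By concavity it is enough to prove this for pure states. We will use the elementary fact that a function with $f\ge0$ and $f''\le\Gamma$ on the real line obeys $|f'(0)|^2\le2\Gamma f(0)$.

For the general case we twist the state, as in Bloch's argument on persistent currents~\cite{bohm}. Fix a spin axis $a$, put $O_a=\sum_jc_a(\br_j)F_j^a$, and let $f(\vartheta)=\langle e^{-i\vartheta O_a}{\cal H}e^{i\vartheta O_a}\rangle-E_{\min}\ge0$. The twist shifts the momentum of atom $j$ by $\vartheta\nabla c_aF_j^a$. It also rotates the part of $\bF_i\cdot\bF_j$ transverse to $a$, whose norm is at most $2F^2$, through the relative angle $\vartheta[c_a(\br_i)-c_a(\br_j)]$. The distribution of positions is unchanged. Hence
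$$f''\le\Gamma_a=F^2\Big\langle\frac1m\sum_j|\nabla c_a(\br_j)|^2+2\sum_{i<j}|w(r_{ij})|\,[c_a(\br_i)-c_a(\br_j)]^2\Big\rangle .$$
The left side of Eq.~(\ref{current}) is therefore at most $\sum_a(Nmv^2\Gamma_a)^{1/2}$. Since $\sum_a\Gamma_a\le NF^2(1+\lambda)\|\nabla\bc\|^2/m$, the Schwarz inequality gives the claim.

For bosons with $w\le0$ the factor $\sqrt3$ can be removed. Let $\Psi_0$ be the positive ground state of $T+V$. As $W$ is nonnegative and vanishes on fully polarized states, $\Psi_0$ with all spins along $\hat{\mathbf z}$ has energy $E_{\min}$, as in Ref.~\cite{el}. The ground-state representation~\cite{feynman}, obtained by integrating by parts, reads
\begin{equation}
\tfrac12Nmv^2={\cal D}+\langle W\rangle,\qquad {\cal D}=\frac1{2m}\sum_j\|D_j\Psi\|^2,\qquad D_j=\nabla_j-\nabla_j\ln\Psi_0 . \label{gsr}
\end{equation}
(If hard cores disconnect the configuration space, one uses the ground state of each component. The first equality then becomes $\ge$, which suffices.) Because $\nabla_j\ln\Psi_0$ is real and $\nabla_jO$ is Hermitian, we may replace $\nabla_j\Psi$ by $D_j\Psi$ in the current:
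$$\big|\langle i[T,O]\rangle\big|=\frac1m\Big|\sum_j{\rm Im}\,\langle(\nabla_jO)\Psi|D_j\Psi\rangle\Big|\le F\|\nabla\bc\|\sqrt{2N{\cal D}/m}.$$
Next, $i[X_{ij},O]=[\bc(\br_i)-\bc(\br_j)]\cdot(\bF_i\times\bF_j)$. Rotating spin $i$ alone about a unit vector $\hat{\mathbf a}$, and applying the elementary fact to $\langle X_{ij}\rangle$, gives $|\langle\hat{\mathbf a}\cdot(\bF_i\times\bF_j)\rangle|\le2F\langle X_{ij}\rangle^{1/2}$ in every spin state. We use this at each configuration and apply the Schwarz inequality, to find
$$\big|\langle i[W,O]\rangle\big|\le F\|\nabla\bc\|\sqrt{2N\lambda\langle W\rangle/m}.$$
Since $\sqrt{\cal D}+\sqrt{\lambda\langle W\rangle}\le\sqrt{(1+\lambda)({\cal D}+\langle W\rangle)}$, Eq.~(\ref{gsr}) completes the proof of Eq.~(\ref{current}).

We apply Eq.~(\ref{current}) twice. First, the power delivered by the field is $d\langle{\cal H}\rangle/dt=\langle i[{\cal H},O[\bb]]\rangle$. Thus $d(mv^2/2)/dt\le\chi Fv\|\nabla\bb\|$, and
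\begin{equation}
v(t)\le v_0+\chi FK(t)/m,\qquad v_0=v(0). \label{speed}
\end{equation}
Second, suppose that $\partial_t\bc=\bc\times\bb$. The explicit time dependence of $O[\bc]$ then cancels the Larmor precession, and only the commutator with ${\cal H}$ remains. Consequently
\begin{equation}
\frac1N\Big|\langle O[\bc]\rangle_t-\langle O[\bc]\rangle_0\Big|\le\chi F\int_0^t\|\nabla\bc(s)\|\Big[v_0+\frac{\chi F}{m}K(s)\Big]ds . \label{master}
\end{equation}
For any initial state polarized along $\hat{\mathbf z}$, the choice $\bc=\be$ gives
\begin{equation}
\eta(t)\le\chi F\int_0^tk(s)\Big[v_0+\frac{\chi F}{m}K(s)\Big]ds . \label{general}
\end{equation}
Bosons with $w\le0$ in their polarized ground state have $v_0=0$. Restoring $\hbar$, we arrive at our first main result,
\begin{equation}
\eta(t)\le(1+\lambda)F^2\frac{\hbar}{m}\int_0^tk(s)K(s)\,ds . \label{main1}
\end{equation}
Apart from $\lambda$, the right side is fixed by the motion of a single pinned spin. For the drive~(\ref{drive}) it yields
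\begin{equation}
\eta(t)\le(1+\lambda)F^2\,\frac{\hbar b'^2t^3}{3m} \label{cubic}
\end{equation}
for all $A$ and $\Omega$. In the limit of a rapid drive, $b'$ may be replaced by $\beta$. For the Ioffe-Pritchard field of Ref.~\cite{zhang}, $b'^2$ is replaced by $2b'^2$.

Equation~(\ref{profile}) compares the fringes with the actual total density. One can also compare the magnetization $S_z=\sum_\alpha\alpha n_\alpha$ with that of a frozen cloud. For a test function with $|h|\le1$, let $\bc$ be the solution that equals $h\hat{\mathbf z}$ at time $t$. Equations~(\ref{slope}) and (\ref{master}) give, under the assumptions of Eq.~(\ref{cubic}),
\begin{equation}
\frac1N\Big|\int d\br\,h\,\big[S_z(\br,t)-Fn(\br,0)e_z(\br,t)\big]\Big|\le(1+\lambda)\frac{F^2}{m}\Big(\frac{b't^2}{2}\|\nabla h\|+\frac{b'^2t^3}{6}\Big).
\end{equation}
With $h=\cos(kx+\varphi)$, the error in the Fourier amplitude of the fringes is again of order $b'^2t^3/m$.

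Let us now show that the coefficient in Eq.~(\ref{main1}) is sharp. Take an ideal Bose gas in a harmonic trap of frequency $\omega$, with the purely transverse field $b_x+ib_y=x\,\partial_t(\kappa te^{-i\omega t})$. We cut off the factor $x$ at a large distance, expand to leading order in $\kappa>0$, and then remove the cutoff. In this order $k=\kappa t$ and $K\le\kappa(t+\omega t^2/2)$, so that $\int_0^tkK\,ds\le\kappa^2(t^3/3+\omega t^4/8)$. First-order perturbation theory excites only the state with one trap quantum and one spin flip. Subtracting its amplitude in the pinned state gives
$$\eta=\frac{F}{4m\omega}\Big|\int_0^te^{i\omega(s-t)}\partial_s(\kappa se^{-i\omega s})\,ds-\kappa te^{-i\omega t}\Big|^2=\frac{F\kappa^2\omega t^4}{16m}.$$
Letting $\omega t\to\infty$, we see that the coefficient $F^2$ cannot be replaced by anything below $F/2$. It is optimal for $F=\frac12$, and within a factor of two for $F=1$.

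The time scale is also sharp for the helix~(\ref{helix}). In the field $\beta x\hat{\mathbf x}$ the eigenvalue $M$ of $F_x$ is conserved, and each component of the same trapped gas is a displaced Gaussian. (Reference~\cite{koller} solves the corresponding problem for fermions.) With $u=\omega t$, neighboring components differ by $\beta(1-\cos u)/m\omega^2$ in position and by $\beta\sin u/\omega$ in momentum. The operator $\be\cdot\bF$ connects only these neighbors, and it transfers the momentum $\beta t$. Its expectation value is a sum of Gaussian overlaps with nonnegative weights that add up to $F$. Therefore
\begin{equation}
\eta\ge F\left\{1-\exp\left[-\frac{\beta^2t^3}{4m}\,\frac{(1-\cos u)^2+(u-\sin u)^2}{u^3}\right]\right\}.
\end{equation}
For the trap with $u=\pi$ this gives $\eta\ge F(1-e^{-0.11\beta^2t^3/m})$. The lifetime that can be guaranteed for all traps is thus precisely of order $(m/\hbar\beta^2)^{1/3}$.

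Even a uniform ideal spin-1 condensate loses the pattern on this scale. Its components acquire the cubic Stern-Gerlach phases $M^2\beta^2t^3/6m$~\cite{amit}, so that its spin density is
\begin{equation}
{\mathbf S}=n\,\be\cos(\beta^2t^3/6m). \label{ideal}
\end{equation}

Equation~(\ref{general}) also covers thermal gases, antiferromagnetic atoms such as sodium, and fermions, for which $v_0$ is generally positive. The term containing $v_0$ cannot be omitted in general. A free spin-$\frac12$ atom with momentum $p_x$ has $\langle\be\cdot\bF\rangle=\frac12\cos(\beta p_xt^2/2m)$. An ideal Fermi gas therefore dephases in a time of order $(|\beta|v_F)^{-1/2}$, where the Fermi velocity $v_F$ is proportional to $v_0$. This confirms the expectation of Ref.~\cite{zhang} that fermions show SLZSI, and shows that their fringes have no density-independent lifetime.

As an illustration, take $^{87}$Rb with $F=1$, a gradient of $15\,{\rm G/cm}$, and a rapid drive with $A=\Omega$. After $0.1\,$ms the spacing is about $12\,\mu$m, and Eq.~(\ref{cubic}) gives $\eta\le0.011(1+\lambda)$ for any trap and any atom number. The bound describes the worst case, and a particular cloud may do much better. It is not informative for the millisecond sodium runs of Ref.~\cite{zhang}.

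\section{SLZSI in a Mott insulator beyond the recoil time}\label{smott}

Reference~\cite{zhang} suggested a Mott insulator with one atom per site as a way of pinning the atoms. What remains of the motion there is superexchange. We describe it on a periodic cubic lattice of $N=L^d$ sites with unit spacing, by
\begin{equation}
H=\sum_{\langle ij\rangle}h_{ij}-\sum_i\bb_i(t)\cdot\bF_i,\qquad h_{ij}=\sum_{f<2F}E_f\Pi_f,\qquad E_f>0 . \label{mott}
\end{equation}
Here $\Pi_f$ projects the bond onto total spin $f$. The class includes the Heisenberg ferromagnet for every $F$. It also includes spin-1 bosons with hopping $t_h$ and on-site repulsions $U_2<U_0$, as for rubidium, where $E_1=4t_h^2/U_2$ and $E_0=4t_h^2(U_2^{-1}-U_0^{-1})$~\cite{mott}. We set $J=E_{2F-1}/2F$. A long spin wave has frequency $JFk^2$, which plays the role of the recoil frequency $k^2/2m$. Below, $C$ and $c$ denote positive constants that depend only on $F$, $d$, and the ratios $E_f/J$.

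We compare the quantum state with any pattern of unit vectors that obeys
\begin{equation}
\dot\be_i=\be_i\times\bB_i,\qquad \bB_i=\bb_i+JF\nabla^2\be_i-\bs_i, \label{ll}
\end{equation}
where $\nabla^2\be_i=\sum_{j\sim i}(\be_j-\be_i)$. For $\bs=0$ this is the lattice Landau-Lifshitz equation, and the residual $\bs$ lets us use approximate solutions. Suppose that, on all sites and bonds and up to time $t$,
\begin{equation}
|\be_j-\be_i|\le\epsilon,\quad|\nabla^2\be_i|\le\epsilon^2,\quad|\bB_j-\bB_i|\le\epsilon\gamma,\quad|\bs_i|\le\sigma,\quad|\bs_j-\bs_i|\le\epsilon\sigma . \label{hyp}
\end{equation}
Let $1/L\le\epsilon\le c$, and let the system start in the product state along $\be_i(0)$. We define $\eta$ as in Eq.~(\ref{eta}), now with the pattern~(\ref{ll}). Our second main result is
\begin{equation}
\eta(t)\le C\big(\sqrt\epsilon+\sigma t\big)\,e^{C(J\epsilon^2+\gamma)t}. \label{main2}
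\end{equation}
It is uniform in $L$ and places no restriction on the uniform part of the field. In contrast to Eq.~(\ref{main1}), it has a prefactor that stays small when $J\epsilon^2t$ is of order one.

To prove it, we adapt the relative-energy method used for the classical Landau-Lifshitz equation~\cite{ds}. We write $\nu_i=F-\be_i\cdot\bF_i$ and $\bu_i=\bF_i-F\be_i$. On a bond we put $\bg=\be_j-\be_i$ and $\bG=\bF_j-\bF_i$, and define
\begin{equation}
R_{ij}=h_{ij}-JF\,\bg\cdot\bG+\tfrac12JF^2|\bg|^2 .
\end{equation}
We also abbreviate $\Pi=\Pi_{2F}$, $Q=1-\Pi$, and $p=\|Q\Psi\|$ for each bond. The proof has three parts: two exact balance laws, estimates on a single bond, and a Gronwall argument.

We begin with the balance laws, first for $\bs=0$. The spins obey $\dot\bF_i=\bF_i\times\bb_i+\sum_{j\sim i}\bI_{ij}$, where
$$\bI_{ij}=i[h_{ij},\bF_i]=-\bI_{ji}=J\bF_i\times\bF_j+\bI'_{ij},\qquad\bI'_{ij}=i[h_{ij}-JX_{ij},\bF_i].$$
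The operator $h_{ij}-JX_{ij}$ vanishes for $f=2F$ and $f=2F-1$, and $\bF_i$ changes $f$ by at most one. Hence $\bI'=Q\bI'Q$ and $|\langle\bI'\rangle|\le CJp^2$. Likewise $\Pi\bI\Pi=0$, so that $|\langle\bI\rangle|\le CJp$. Define $\bm\Phi_{ij}=J\bu_i\times\bu_j+\bI'_{ij}=-\bm\Phi_{ji}$. Then
$$\dot\nu_i=\be_i\cdot\Big[\bF_i\times(\bB_i-\bb_i)-\sum_{j\sim i}\bI_{ij}\Big]=-\be_i\cdot\sum_{j\sim i}\bm\Phi_{ij}.$$
Summation by parts shows that $\sum R_{ij}$ equals $H+\sum_i\bB_i\cdot\bF_i$ plus a number. Its commutator with $H$ and its explicit time derivative are therefore
\begin{align*}
i\Big[H,\sum R_{ij}\Big]&=\sum_i\bB_i\cdot\sum_{j\sim i}\big[\bI_{ij}-JF\,\bF_i\times(\be_j-\be_i)\big],\\
\sum\partial_tR_{ij}&=-JF\sum_i\bB_i\cdot\sum_{j\sim i}\be_i\times(\bu_j-\bu_i).
\end{align*}
These add up to $\sum_i\bB_i\cdot\sum_{j\sim i}\bm\Phi_{ij}$. Thus the same current governs both quantities:
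\begin{equation}
\frac d{dt}\sum_i\langle\nu_i\rangle=\sum_{\langle ij\rangle}\bg\cdot\langle\bm\Phi_{ij}\rangle,\qquad
\frac d{dt}\sum_{\langle ij\rangle}\langle R_{ij}\rangle=-\sum_{\langle ij\rangle}(\bB_j-\bB_i)\cdot\langle\bm\Phi_{ij}\rangle . \label{balance}
\end{equation}
A residual amounts to the extra term $-\sum_i\bs_i\cdot\bF_i$ in $H$. It adds at most $NF\sigma$ to the first rate. To the second it adds
\begin{equation}
\sum_{\langle ij\rangle}(\bs_i-\bs_j)\cdot\langle\bI_{ij}\rangle+JF\sum_i\nabla^2\be_i\cdot\langle\bF_i\times\bs_i\rangle\le CJ\sigma\sum_{\langle ij\rangle}(\epsilon p+\epsilon^2). \label{resid}
\end{equation}

We turn to a single bond. For classical Heisenberg spins one would have $R_{ij}=J|\bu_j-\bu_i|^2/2\ge0$. For quantum spins, $R_{ij}$ and $\bm\Phi_{ij}$ also create pairs of spin flips. These terms have to be controlled with the help of the neighboring sites.

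Let $\be$ be the unit vector along $\be_i+\be_j$, so that $\be\cdot\bg=0$, and set $\bU_l=\bF_l-F\be$ for every site $l$. We orient all bonds along the positive axes, and attach to the bond the straight row of $\ell=\lceil\epsilon^{-1/2}\rceil$ sites that starts with $i,j$. For small $\epsilon$ we have $2\le\ell\le L$. Define
\begin{equation}
\mu=\langle\nu_i+\nu_j\rangle+\sqrt\epsilon+\sum_{\rm row}p ,
\end{equation}
where the sum runs over the bonds of the row. Then $\epsilon\le\mu$, $p\le\mu$, and
\begin{equation}
\langle2F-\be\cdot(\bF_i+\bF_j)\rangle\le C\mu. \label{nuprime}
\end{equation}
We claim that the real symmetric matrix ${\sf M}_{ab}=\frac12\langle U_i^aU_j^b+U_i^bU_j^a\rangle$ satisfies
\begin{equation}
\|{\sf M}\|\le C\mu . \label{pair}
\end{equation}

To show this, we combine a chain of swaps, a device familiar from spin-wave bounds~\cite{cgs}, with the positivity that underlies de Finetti theorems. The swap ${\cal S}$ of a bond acts as the identity on the range of $\Pi$, so $\|(1-{\cal S})\Psi\|\le2p$. For a product of swaps these errors at most add. The pair $i,j$ can be carried to any pair $l,l'$ in the row by using each bond at most twice. For a unit vector $\hat{\mathbf a}$, the correlation $\langle(\hat{\mathbf a}\cdot\bU_l)(\hat{\mathbf a}\cdot\bU_{l'})\rangle$ therefore differs from $\hat{\mathbf a}\cdot{\sf M}\hat{\mathbf a}$ by at most $C\sum_{\rm row}p$. It follows that
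$$0\le\Big\langle\Big(\sum_{l\in{\rm row}}\hat{\mathbf a}\cdot\bU_l\Big)^2\Big\rangle\le4F^2\ell+\ell(\ell-1)\Big(\hat{\mathbf a}\cdot{\sf M}\hat{\mathbf a}+C\sum_{\rm row}p\Big),$$
so every eigenvalue of ${\sf M}$ is at least $-C\mu$. On the other hand, ${\rm tr}\,{\sf M}=F\langle2F-\be\cdot(\bF_i+\bF_j)\rangle-\langle X_{ij}\rangle\le C\mu$. Together these prove Eq.~(\ref{pair}).

We use Eq.~(\ref{pair}) in the following form. Let $|\bn\bn\rangle$ have both spins along the unit vector $\bn$, and call $\langle\bn\bn|Z|\bn\bn\rangle$ the symbol of a bond operator $Z$. The symbol determines $\Pi Z\Pi$, because these are the coherent states of the spin-$2F$ multiplet~\cite{perelomov}. Suppose that the symbol is a quadratic form $(\bn-\be)\cdot{\sf z}(\bn-\be)$ with ${\sf z}$ real and symmetric. Then $\Pi Z\Pi=F^{-2}\sum_{ab}{\sf z}_{ab}\Pi U_i^aU_j^b\Pi$. Dropping the projectors on the right changes the expectation value by at most $C\|{\sf z}\|p$. Hence
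\begin{equation}
|\langle\Pi Z\Pi\rangle|\le C\|{\sf z}\|\mu . \label{symbol}
\end{equation}
With $\bY=\bU_i\times\bU_j$, the symbols that we need follow from
\begin{equation}
{\rm Re}\,\langle\bn\bn|G_aG_b|\bn\bn\rangle=F(\delta_{ab}-n_an_b),\qquad
\bY|\bn\bn\rangle=F(\bn-\be)\times\bG|\bn\bn\rangle . \label{coh}
\end{equation}
The first relation is the variance of two coherent spins. The second holds because $(\bF_i-F\bn)\times(\bF_j-F\bn)$ annihilates $|\bn\bn\rangle$: each factor acts as a lowering operator times the same complex vector.

We can now complete the square in $R_{ij}$. Both $\bG$ and $\bY$ are odd under the swap, so $\Pi\bG\Pi=\Pi\bY\Pi=0$. Thus $\bG$ maps the multiplet $f=2F$ into $f=2F-1$, and $h_{ij}\bG\Pi=2FJ\bG\Pi$. Define
\begin{equation}
\xi=Q\Psi-\tfrac12(\bg\cdot\bG)\Pi\Psi .
\end{equation}
This vector lies in the range of $Q$, and $p\le\|\xi\|+C\epsilon$. Expanding $\langle\xi|h_{ij}|\xi\rangle$ gives
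$$\langle R_{ij}\rangle=\langle\xi|h_{ij}|\xi\rangle+\tfrac12JF\big\langle\Pi[F|\bg|^2-(\bg\cdot\bG)^2]\Pi\big\rangle+\tfrac12JF^2|\bg|^2p^2-JF\langle Q\,\bg\cdot\bG\,Q\rangle .$$
The first term is at least $\min_fE_f\|\xi\|^2$. By Eq.~(\ref{coh}), the operator in square brackets has the symbol $F[\bg\cdot(\bn-\be)]^2$, so Eq.~(\ref{symbol}) applies to it. The last term has modulus at most $CJ(\epsilon\|\xi\|^2+\epsilon^3)$. For small $\epsilon$ we conclude that
\begin{equation}
\langle R_{ij}\rangle\ge cJ\|\xi\|^2-CJ\epsilon^2\mu . \label{coercive}
\end{equation}

The current is treated in the same way. Since $\be_{i,j}=\be\mp\bg/2+O(\epsilon^2)$, we have $\bu_i\times\bu_j=\bY-\frac F2(\bU_i+\bU_j)\times\bg+O(\epsilon^2)$. The operator $\bU_i+\bU_j$ commutes with $\Pi$. Inserting $\Psi=\Pi\Psi+Q\Psi$ and the definition of $\xi$, we obtain
$$\langle\bu_i\times\bu_j\rangle=2\,{\rm Re}\,\langle\xi|\bY\Pi\Psi\rangle+\langle\Pi{\mathbf Z}\Pi\rangle+O(p^2+\epsilon^2),\qquad
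{\mathbf Z}=\tfrac12\{\bg\cdot\bG,\bY\}-\tfrac F2(\bU_i+\bU_j)\times\bg .$$
Because $\bY|\be\be\rangle=0$, Eq.~(\ref{nuprime}) gives $\|\bY\Pi\Psi\|\le C\sqrt\mu$. The symbol of ${\mathbf Z}$ is
$$F^2(\bn-\be)\times[\bg-(\bn\cdot\bg)\bn]-F^2(\bn-\be)\times\bg=F^2[\bg\cdot(\bn-\be)]\;\be\times(\bn-\be).$$
The terms linear in $\bn-\be$ have canceled, so Eq.~(\ref{symbol}) gives $|\langle\Pi{\mathbf Z}\Pi\rangle|\le C\epsilon\mu$. Including $\bI'$, we find
\begin{equation}
|\langle\bm\Phi_{ij}\rangle|\le CJ\big(\|\xi\|\sqrt\mu+\epsilon\mu+p^2+\epsilon^2\big)\le CJ\epsilon\big(\epsilon^{-2}\|\xi\|^2+\mu\big). \label{flux}
\end{equation}

It remains to sum over the bonds. Let a bar denote $N^{-1}\sum_{\langle ij\rangle}$, and put $\Xi=\overline{\|\xi\|^2}/\epsilon^2$. Then $\bar p\le C\epsilon(1+\Xi)$. Each bond belongs to $\ell-1$ rows, so $\bar\mu\le C[\eta+\sqrt\epsilon\,(1+\Xi)]$. By Eq.~(\ref{coercive}), for small $\epsilon$ and a sufficiently large constant $C_1$,
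$${\cal Y}\equiv\frac{\overline{\langle R\rangle}}{J\epsilon^2}+C_1(\eta+\sqrt\epsilon)\ge c\,(\Xi+\eta+\sqrt\epsilon).$$
Equations~(\ref{balance}), (\ref{resid}), and (\ref{flux}) now give
\begin{equation}
\dot{\cal Y}\le C(J\epsilon^2+\gamma+\sigma){\cal Y}+C\sigma .
\end{equation}
In the initial product state, $\eta=0$ and $\langle R_{ij}\rangle=\langle h_{ij}-JX_{ij}\rangle$. Up to a phase, the state of a bond is $(1+\frac12\bg\cdot\bG)|\be\be\rangle+O(\epsilon^2)$, so its weight on $f\le2F-2$ is $O(\epsilon^4)$. Hence ${\cal Y}(0)\le C\sqrt\epsilon$. Gronwall's inequality yields Eq.~(\ref{main2}) when $\sigma t\le1$. Otherwise Eq.~(\ref{main2}) follows from $\eta\le2F$. This completes the proof.

The first consequence is the law obeyed by long-wavelength fringes at any sweep rate. Let $\bb_i(t)=JL^{-2}\tilde\bb(\br_i/L,\tau)$, where $\tau=Jt/L^2$ and $\tilde\bb$ is a smooth drive on the unit torus. Suppose that $\tilde\be$ is a smooth solution of
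\begin{equation}
\partial_\tau\tilde\be=\tilde\be\times\big(\tilde\bb+F\nabla^2\tilde\be\big) \label{continuum}
\end{equation}
for $0\le\tau\le\tau_0$, with the continuum Laplacian. We sample $\tilde\be$ and its effective field on the lattice. Taylor expansion verifies Eq.~(\ref{hyp}) with $\epsilon\propto1/L$, $\gamma=O(J/L^2)$, and $\sigma=O(J/L^4)$. Therefore $\eta=O(L^{-1/2})$ throughout this interval, with a constant that depends on the solution. By Eq.~(\ref{profile}), the populations of the quantum system converge to the pattern of Eq.~(\ref{continuum}), for every spin and in every dimension.

The second consequence concerns the fringes of Ref.~\cite{zhang} themselves. Take a rapid drive with $\Delta(x)=b'L\varphi(x/L)$, where $\varphi$ is a fixed smooth function of period one with $|\varphi'|\le1$. It may be linear over part of the sample. We use the {\em pinned} pattern $\be=(0,\sin\theta,\cos\theta)$, $\theta=J_0\Delta(x)t$, for the comparison. Let $k=|\beta|t$ at the final time, and assume $1/L\le k\le c$. With $\delta_\pm=\pm[\theta(x\pm1)-\theta(x)]$,
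$$\nabla^2\be=(\cos\delta_++\cos\delta_--2)\,\be+(\sin\delta_+-\sin\delta_-)\,\partial_\theta\be .$$
The first term exerts no torque, and we assign it to $\bB$. The second, multiplied by $JF$, is the residual. The first three differences of $\theta$ are bounded by $k$, $Ck/L$, and $Ck/L^2$, where constants may now depend on $\varphi$. Thus Eq.~(\ref{hyp}) holds with $\epsilon=Ck$, $\gamma=C(1/t+Jk^2)$, and $\sigma=CJk/L$. We obtain
\begin{equation}
\eta(t)\le C\Big(\sqrt k+\frac1{kL}\Big)e^{CJk^2t}. \label{long}
\end{equation}
The pinned fringes therefore persist as long as $Jk^2t\le c\ln\min(1/k,\,kL)$. For many wide fringes this is an arbitrarily large number of recoil times, whereas the ideal condensate of Eq.~(\ref{ideal}) loses the pattern within a few. Linear spin-wave theory predicts that a helix is unstable at a rate of order $Jk^2$~\cite{rn}. This suggests that the logarithm is optimal, although we have not proved it.

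\section{Conclusion}\label{sconc}

We have established SLZSI as a property of interacting many-body systems. A ground-state Bose gas with spin-independent or ferromagnetic forces follows the pinned pattern, with an explicit error that is independent of the trap and of the strength of the scalar interaction. The guaranteed lifetime scales as $(m/\hbar b'^2)^{1/3}$, and no longer scale holds for all traps. A weaker bound covers thermal, antiferromagnetic, and Fermi gases. In a ferromagnetic Mott insulator the long-wavelength fringes obey the driven Landau-Lifshitz equation, without a large-spin or mean-field limit, and those of a rapid drive outlast the recoil time.

Our arguments use spin-rotation invariance, so they do not cover the quadratic Zeeman shift or the dipolar fringes of Ref.~\cite{zhang}. The lattice result takes the superexchange model as its starting point, and we have not optimized its constants. A many-body description of the itinerant gas beyond the recoil time remains open.

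\end{document}
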